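\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Sharp Bounds on the Entropy Production of Stochastic Resetting that Erases Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resetting event must restore the distribution of a particle and also make its new position independent of the old one. Existing bounds on the entropy production of trap-based resetting impose only the first requirement. We impose both, for an overdamped particle on a line with diffusion coefficient $D$, whose Gaussian distribution is compressed from width $\sigma_t$ to $\sigma_0$ in a time $t^*$ by a prescribed potential. Restoring the distribution is known to cost $k_B(\sigma_t-\sigma_0)^2/Dt^*$. We prove that as the correlation $\epsilon$ allowed between the two positions tends to zero, the least cost over potentials of any shape tends to $k_B(\sigma_t+\sigma_0)^2/Dt^*$, with the parameter-free correction $-k_B\pi^2/\ln(1/\epsilon)$. Both terms are attained by a harmonic trap that overcompresses the particle, and we solve the harmonic problem exactly for every $\epsilon$ and $t^*$. For fast resets at fixed $\epsilon$, the least cost is asymptotic to $k_B[(\sigma_t+\sigma_0)^2-4\epsilon\sigma_t\sigma_0]/Dt^*$ and requires an anharmonic trap. For Poissonian resetting we obtain the minimal entropy production rate in closed form. When a fixed fraction of the time is spent resetting, it grows as the square of the resetting rate at high rates, where the optimal-transport bound saturates.
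\end{abstract}

\maketitle

\section{Introduction}

In stochastic resetting, a random motion is interrupted from time to time and started afresh~\cite{EM2011,EMS2020}. The stationary states and first-passage times of such processes are usually computed from renewal equations~\cite{EMS2020,PR2017}, which rest on two properties of a reset: it produces a prescribed distribution, and its outcome is independent of the past. Teleportation provides both by definition. In experiments the particle is returned by an optical trap~\cite{TalFriedman2020,Besga2020}, and each property has to be produced by a physical process of finite duration. The cost of the second property is the subject of this work.

The entropy production of teleportation models was studied in refs.~\cite{Fuchs2016,Mori2023}, and the work needed to operate a resetting trap in refs.~\cite{Olsen2024,Goerlich2023}. Farago~\cite{Farago2026} recently treated harmonic resetting as a cycle of expansion and compression. He proposed a lower bound given by the symmetric Kullback-Leibler (KL) divergence between the distributions before and after the reset, and an upper bound that adds the excess work of a sudden increase in stiffness. These expressions do not depend on the duration of the reset, and the upper bound excludes protocols in which the stiffness overshoots.

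The best available finite-time bound comes from optimal transport. The entropy production is at least the squared Wasserstein distance between the endpoint distributions, divided by the diffusion coefficient and the duration~\cite{Aurell2012}. Between Gaussians the bound is attained by changing the width at constant speed~\cite{Schmiedl2007}. Gupta, Olsen, and Krishnamurthy~\cite{Gupta2025} used this type of optimization for the stiffness of a resetting trap, with a subsequent relaxation period to complete each reset. Goerlich \emph{et al.}~\cite{Goerlich2026} obtained the optimal time-energy tradeoff for a trap that drags the particle back from its observed position. Related methods give the finite-time Landauer principle~\cite{Proesmans2020} and its extension to other constraints on the final distribution~\cite{Tojo2025}. All these optimizations constrain distributions at single times, whereas renewal is a condition on the joint distribution at two times. Dissipation has been related to the loss of information about a stored symbol~\cite{Granger2013} and to correlation times in steady states~\cite{Dechant2023}. To our knowledge, however, the least cost of a finite-time reset that satisfies the renewal condition has not been determined.

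Here we determine it. We first show that a fast optimal-transport reset leaves the new position almost perfectly correlated with the old one. We then find the optimal harmonic protocol for any tolerated correlation. Next we allow potentials of arbitrary shape and derive lower and upper bounds that meet in two regimes: fast resets with any residual correlation, and resets of any duration with vanishing correlation. The second regime yields the minimal entropy production rate of Poissonian resetting. Throughout, the motion is one-dimensional and the controller does not measure the particle's position.

\section{The Thermodynamics of Memory-Erasing Resets}
\subsection{Setup and Dynamics}

A particle with friction coefficient $\gamma$ and diffusion coefficient $D=k_BT/\gamma$ starts each cycle in the distribution $\mathcal N(0,\sigma_0^2)$. It diffuses freely for a time $t$, after which its variance is
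\begin{equation}
\sigma_t^2=R\sigma_0^2,\qquad R=1+2t/\tau,\qquad \tau=\sigma_0^2/D .
\end{equation}
During the reset, $0\le s\le t^*$, it obeys
\begin{equation}
\dot x=-\gamma^{-1}\partial_xV(x,s)+\sqrt{2D}\,\xi(s),
\label{eq:lang}
\end{equation}
where $\xi$ is unit Gaussian white noise. The potential may depend on $t$, and it must bring the density $P(x,s)$ back to $\mathcal N(0,\sigma_0^2)$ at $s=t^*$.

We admit any $V$ that is smooth in $x$ and piecewise smooth in $s$, with bounded spatial derivatives of second and higher order. These derivatives may be arbitrarily large, and their size enters none of our inequalities. The assumption ensures that $P$ is smooth and positive with Gaussian decay, so that no terms at infinity arise when we integrate by parts. Potentials drawn at random in each cycle are treated in Appendix~\ref{app:random}.

\subsection{Entropy Production and Residual Memory}

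Let $v=-\partial_xV/\gamma-D\partial_x\ln P$ be the local mean velocity. The total entropy production of the reset, in units of $k_B$, is~\cite{Seifert2005}
\begin{equation}
\Sigma=\frac1D\int_0^{t^*}\!ds\int dx\,P\,v^2 .
\label{eq:Sigma}
\end{equation}
Free diffusion exchanges no heat and raises the Shannon entropy by $(k_B/2)\ln R$. The entropy production of the cycle is therefore
\begin{equation}
\Delta S_{\rm cycle}=\frac WT=k_B\left(\frac12\ln R+\Sigma\right),
\label{eq:cycle}
\end{equation}
where $W$ is the mean work per cycle.

For the quasistatic and sudden protocols of ref.~\cite{Farago2026}, Eq.~(\ref{eq:cycle}) gives $(k_B/2)\ln R$ and $(k_B/2)(R-1)$. Their difference is the operational contribution found there. The baseline is different, however. The symmetric KL divergence, $(k_B/2)(R+R^{-1}-2)$, equals $W/T$ for a cycle of two stiffness jumps, each followed by full relaxation. It exceeds $(k_B/2)\ln R$ at large $R$, and so does not bound $W/T$ from below when the expansion is free. All our bounds refer to the standard quantity in Eq.~(\ref{eq:cycle}).

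We measure the memory left by the reset through the correlation between $x_i=x(0)$ and $x_f=x(t^*)$,
\begin{equation}
\rho=\frac{C}{\sigma_t\sigma_0},\qquad C=\langle x_ix_f\rangle .
\end{equation}
For $0<\epsilon<1$, let $\Sigma_{\min}(\epsilon)$ be the infimum of $\Sigma$ over all resets of duration $t^*$ with $\rho\le\epsilon$. A small correlation is necessary for approximate renewal, so lower bounds on $\Sigma_{\min}$ also apply under stricter criteria of independence. We use the abbreviations
\begin{equation}
L=\ln\frac1\epsilon,\quad
\Sigma_\pm=\frac{(\sigma_t\pm\sigma_0)^2}{Dt^*}=\frac{\tau}{t^*}\big(\sqrt R\pm1\big)^2 .
\end{equation}
The optimal-transport bound~\cite{Aurell2012}, which ignores $\rho$, reads $\Sigma\ge\Sigma_-$.

\subsection{Harmonic traps}
\label{sec:harm}

For $V=k(s)x^2/2$ the density stays Gaussian. Its width $\sigma(s)$ is related to the stiffness by
\begin{equation}
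\frac{k}{\gamma}=\frac{D}{\sigma^2}-\frac{\dot\sigma}{\sigma},
\label{eq:k}
\end{equation}
and $v=x\dot\sigma/\sigma$. Equation~(\ref{eq:lang}) gives $C=\sigma_t^2\exp(-\int k\,ds/\gamma)$. Hence
\begin{equation}
\Sigma=\frac1D\int_0^{t^*}\!\dot\sigma^2ds,\quad
\rho=e^{-\Lambda},\quad
\Lambda=D\int_0^{t^*}\!\frac{ds}{\sigma^2}.
\label{eq:harm}
\end{equation}
Moving the trap center would add to $\Sigma$ without changing $\rho$. In the optimal-transport protocol $\sigma$ is linear in $s$, and
\begin{equation}
\rho=e^{-1/b},\qquad b=\frac{\sigma_t\sigma_0}{Dt^*}.
\end{equation}
Thus $\rho\to1$ as $t^*\to0$: a fast reset of this kind merely rescales the position.

To minimize $\Sigma$ subject to $\Lambda\ge L$, we regard $\sigma$ as the radius of a curve in a plane. Let its polar angle $\vartheta(s)$ be any function that changes by $\theta$ during the reset. Uniform straight motion minimizes the integral of the squared speed, so
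\begin{equation}
\int_0^{t^*}\!(\dot\sigma^2+\sigma^2\dot\vartheta^2)\,ds\ge
\frac{\sigma_t^2+\sigma_0^2-2\sigma_t\sigma_0\cos\theta}{t^*}.
\label{eq:plane}
\end{equation}
We choose $\dot\vartheta=\theta D/(\Lambda\sigma^2)$, for which the angular term integrates to $D\theta^2/\Lambda$. For every $\theta$, therefore,
\begin{equation}
\frac1D\int_0^{t^*}\!\dot\sigma^2ds\ge
\frac{\sigma_t^2+\sigma_0^2-2\sigma_t\sigma_0\cos\theta}{Dt^*}-\frac{\theta^2}{\Lambda}.
\label{eq:lift}
\end{equation}
The inequality remains true if $\Lambda$ is replaced by $L\le\Lambda$.

Now consider the straight motion itself,
\begin{equation}
\sigma(s)=\left|\Big(1-\frac{s}{t^*}\Big)\sigma_t+\frac{s}{t^*}\,\sigma_0e^{i\theta}\right| ,
\label{eq:opt}
\end{equation}
with $0<\theta<\pi$. Its angular momentum $\sigma^2\dot\vartheta=\sigma_t\sigma_0\sin\theta/t^*$ is constant. It therefore saturates Eq.~(\ref{eq:lift}) and has $\Lambda=\theta/(b\sin\theta)$. Setting $\Lambda=L$, we obtain the global minimum over harmonic protocols,
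\begin{equation}
\begin{gathered}
\Sigma_{\rm harm}(\epsilon)=\frac{\tau}{t^*}\big(R+1-2\sqrt R\cos\theta\big)-\frac{\theta^2}{L},\\
\frac{\theta}{\sin\theta}=bL .
\end{gathered}
\label{eq:harmmin}
\end{equation}
The second equation has a unique root in $(0,\pi)$ when $bL>1$. For $bL\le1$ the optimal-transport protocol already meets the constraint, and $\theta=0$. The optimal stiffness follows from Eqs.~(\ref{eq:k}) and (\ref{eq:opt}).

The cost rises from $\Sigma_-$ toward $\Sigma_+$ as $\epsilon$ decreases. For example, take $R=4$ and $t^*=3\tau$. Optimal transport costs $\Sigma=1/3$ and leaves $\rho\simeq0.22$. Reaching $\rho=e^{-5}$ costs $\Sigma\simeq1.5$, and $\Sigma_+=3$. In general, writing $\theta=\pi-\alpha$ and using $1-\cos\alpha\ge2\alpha^2/\pi^2$, we find
\begin{align}
\Sigma_{\rm harm}&\le\Sigma_+-\frac{\pi^2}{L}+\frac{2\pi\alpha}{L}-\frac{4b\alpha^2}{\pi^2}\nonumber\\
&\le\Sigma_+-\frac{\pi^2}{L}+\frac{\pi^4}{4bL^2}.
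\label{eq:harmasym}
\end{align}

For small $\epsilon$, the optimal trap squeezes the distribution to a width of about $\pi Dt^*/[L(\sigma_t+\sigma_0)]$, at which thermal noise mixes the positions quickly. It then expands the distribution to $\sigma_0$. The width travels a total distance close to $\sigma_t+\sigma_0$, which explains the form of $\Sigma_+$. The stiffness is non-negative throughout if $t^*\ge\tau(1+\sqrt R)$. Faster resets may need a repulsive stage, and the effect of forbidding it is worked out in Appendix~\ref{app:confining}.

\subsection{Arbitrary potentials}

An anharmonic potential can create barriers and clusters, and might erase memory more cheaply. To treat all potentials at once, we label positions by their quantile $u\in(0,1)$ and define $X(u,s)$ by $\int_{-\infty}^{X}P(x,s)\,dx=u$. This is the usual coordinate of one-dimensional optimal transport~\cite{Aurell2012,Proesmans2020}. Dots and primes denote $\partial_s$ and $\partial_u$, while $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(0,1)$. The continuity equation gives $\dot X=v$, and $X'=1/P$, so
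\begin{equation}
\Sigma=\frac1D\int_0^{t^*}\|\dot X\|^2ds .
\label{eq:action}
\end{equation}
The path runs from $X=\sigma_ty$ to $X=\sigma_0y$, where $y(u)$ is the quantile function of $\mathcal N(0,1)$.

The memory is carried by the conditional mean
\begin{equation}
g(x,s)=\langle x_f\,|\,x(s)=x\rangle-\langle x_f\rangle .
\end{equation}
Differentiating Eq.~(\ref{eq:lang}) with respect to the starting point shows that $\partial_xg$ is a conditional average of $\exp(-\int_s^{t^*}\partial_x^2V\,ds_1/\gamma)$. It is thus positive and bounded. The backward Kolmogorov equation can be written as
\begin{equation}
\partial_sg+v\,\partial_xg=-\frac DP\,\partial_x(P\,\partial_xg).
\end{equation}
Consequently $f(u,s)=g(X(u,s),s)$ is increasing in $u$, has zero mean, and obeys
\begin{equation}
\dot f=-j',\qquad j=DP\,\partial_xg=\frac{Df'}{X'^2}>0,
\label{eq:f}
\end{equation}
with $j\to0$ at $u=0$ and $u=1$. Its integral $w(u,s)=\int_u^1f\,du_1$ vanishes at both ends and is positive and concave in between. It satisfies
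\begin{equation}
\dot w=-\frac{Dw''}{X'^2}>0 .
\label{eq:w}
\end{equation}
The covariance is
\begin{equation}
C=(f,X)\big|_{s=0}=\int_0^1w(u,0)X'(u,0)\,du>0 .
\label{eq:C}
\end{equation}
Exact independence can therefore only be approached as a limit. The two properties of $w$ that we shall use are its monotonicity in $s$ and its concavity in $u$.

\subsection{Partial erasure}

Let $F=f(\cdot,t^*)=\sigma_0y$ and $G=2f-F$. An integration by parts and the monotonicity of $w$ give
\begin{align}
\sigma_0^2-\|G\|^2&=4(f,F-f)\nonumber\\
&=4\int_0^1f'\,[w(u,t^*)-w(u,s)]\,du\ge0 .
\end{align}
It follows that
\begin{equation}
Y(s)\equiv\|X\|^2+\sigma_0^2-2(G,X)\ge\|X-G\|^2 .
\end{equation}
At the endpoints, $Y(t^*)=0$ and $Y(0)=(\sigma_t+\sigma_0)^2-4C$. Equation~(\ref{eq:f}) implies
\begin{equation}
(\dot f,X)=D\langle\partial_xg\rangle,\quad
\frac{d}{ds}\|f\|^2=2D\langle(\partial_xg)^2\rangle .
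\label{eq:energy}
\end{equation}
By the first identity,
\begin{align}
-\dot Y&=-2(X-G,\dot X)+4D\langle\partial_xg\rangle\nonumber\\
&\le2\sqrt Y\,\|\dot X\|+4D\langle\partial_xg\rangle .
\label{eq:Y}
\end{align}
By the second, $2D\int_0^{t^*}\langle(\partial_xg)^2\rangle ds\le\sigma_0^2$. The Cauchy-Schwarz inequality then bounds the time integral of the last term in Eq.~(\ref{eq:Y}) by $\sigma_0\sqrt{8Dt^*}$. Hence
\begin{equation}
Y(s)\le Z(s)\equiv\sigma_0\sqrt{8Dt^*}+2\int_s^{t^*}\!\sqrt Y\,\|\dot X\|\,ds_1 ,
\end{equation}
and so $-d\sqrt Z/ds\le\|\dot X\|$. Since $\int_0^{t^*}\|\dot X\|ds\le\sqrt{Dt^*\Sigma}$, we conclude that
\begin{equation}
\sqrt{Y(0)}\le\sigma_0(8t^*/\tau)^{1/4}+\sqrt{Dt^*\Sigma}.
\end{equation}
This proves the first inequality in
\begin{equation}
\frac{\tau}{t^*}\left[h_\epsilon-\Big(\frac{8t^*}{\tau}\Big)^{1/4}\right]_+^2
\le\Sigma_{\min}(\epsilon)\le\frac{\tau}{t^*}\,h_\epsilon^2 ,
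\label{eq:partial}
\end{equation}
where $[\,\cdot\,]_+$ denotes the positive part and
\begin{equation}
h_\epsilon^2=\big(\sqrt R+1\big)^2-4\epsilon\sqrt R .
\end{equation}
The second inequality is proved in Appendix~\ref{app:core}, using a potential that collapses only the center of the distribution. Both hold for all $\epsilon$ and $t^*$. They meet for fast resets, giving
\begin{equation}
\Sigma_{\min}(\epsilon)\simeq\epsilon\,\Sigma_-+(1-\epsilon)\,\Sigma_+,\qquad t^*\to0 .
\label{eq:fast}
\end{equation}
In the same limit $\theta\to\pi$ in Eq.~(\ref{eq:harmmin}), so $\Sigma_{\rm harm}\simeq\Sigma_+$ for every $\epsilon<1$. A fast harmonic trap pays the full price for any amount of forgetting. An anharmonic trap need only pay in proportion to the correlation it removes.

\subsection{Complete erasure}

We now show that the advantage of anharmonic traps disappears as $\epsilon\to0$, whatever the duration. This requires a substitute for the harmonic relation $\rho=e^{-\Lambda}$ that holds in any potential.

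Fix $0<\eta<1/2$, and set $B=[\eta,1-\eta]$ and $\lambda=\ln(1/\eta)$. Project $X$ orthogonally onto the functions that are supported on $B$ and have zero mean. Write the projection as $\zeta(s)\,n(u,s)$, with $\zeta>0$ and $\|n\|=1$. Then $\zeta$ is the width of the distribution with its tails removed, and $n$ describes its shape. With $m=\langle x\rangle$, orthogonality gives
\begin{equation}
\|\dot X\|^2\ge\dot m^2+\dot\zeta^2+\zeta^2\|\dot n\|^2 .
\label{eq:split}
\end{equation}
We define
\begin{equation}
\Lambda_\eta=D\int_0^{t^*}\frac{ds}{\zeta^2},\qquad
\Theta=\int_0^{t^*}\|\dot n\|\,ds ,
\end{equation}
and we shall bound the loss of memory in terms of these two numbers.

Let $\phi=\ln w$, so that $\dot\phi>0$. Since $w$ is concave and positive, $w(u)\ge\eta\max w$ on $B$, and $-w/(1-u)\le w'\le w/u$. Thus
\begin{equation}
\max_B\phi-\min_B\phi\le\lambda,\quad|\phi'|\le\frac1{\min(u,1-u)} .
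\label{eq:osc}
\end{equation}
On $B$, introduce
\begin{equation}
a=\int_u^{1-\eta}n\,du_1,\qquad\mu=an'=\frac{aX'}{\zeta}.
\end{equation}
The function $a$ vanishes at both ends of $B$, and $0\le a\le\frac12\int|n|\,du\le\frac12$. Moreover $\int_B\mu\,du=\|n\|^2=1$, so $\mu$ is a probability density. We follow two averages of $\phi$ over $B$: the uniform average $\bar\phi$, and
\begin{equation}
K=\int_B\mu\phi\,du=\int_B(n^2\phi-an\phi')\,du .
\label{eq:K}
\end{equation}

Consider first the change of $K$ due to $\dot\phi$. Equation~(\ref{eq:w}) and an integration by parts, as in Picone's identity, give
\begin{align}
\int_B\mu^2\dot\phi\,du&=-\frac D{\zeta^2}\int_Ba^2\frac{w''}{w}\,du\nonumber\\
&=\frac D{\zeta^2}\int_B\left[a'^2-(a'-a\phi')^2\right]du\le\frac D{\zeta^2}.
\end{align}
The unknown density has cancelled. Using $2\mu\le1+\mu^2$, $\dot\phi>0$, and the fact that $B$ has length less than one, we get
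\begin{equation}
2\int_B\mu\dot\phi\,du\le\frac{d\bar\phi}{ds}+\frac D{\zeta^2}.
\label{eq:part1}
\end{equation}

Consider next the change due to $\dot\mu$. From the second form in Eq.~(\ref{eq:K}),
\begin{equation}
\int_B\dot\mu\phi\,du=\int_B\left[2n\dot n\phi-(\dot an+a\dot n)\phi'\right]du .
\end{equation}
Because $(n,\dot n)=0$, we may subtract from $\phi$ the midpoint of its range on $B$. The first term is then at most $\lambda\|\dot n\|$. For the others we use Hardy's inequality~\cite{Hardy}: if $\psi$ vanishes at both ends of $B$ and $d(u)$ is the distance to the nearer end, then $\int_B\psi^2d^{-2}du\le4\int_B\psi'^2du$. By Eq.~(\ref{eq:osc}), $|\phi'|\le1/d$, so $\|a\phi'\|\le2$ and $\|\dot a\phi'\|\le2\|\dot n\|$. Therefore
\begin{equation}
\int_B\dot\mu\phi\,du\le(\lambda+4)\|\dot n\| .
\label{eq:part2}
\end{equation}
Equations~(\ref{eq:part1}) and (\ref{eq:part2}) combine into
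\begin{equation}
\frac{d}{ds}(2K-\bar\phi)\le\frac D{\zeta^2}+2(\lambda+4)\|\dot n\| .
\label{eq:diff}
\end{equation}

It remains to estimate $K$ at the endpoints, where $\zeta$ takes the values $\zeta_i$ and $\zeta_f$. At $s=0$, Jensen's inequality, $a\le1/2$, and Eq.~(\ref{eq:C}) give
\begin{equation}
K(0)\le\ln\int_B\mu w\,du\le\ln\frac{C}{2\zeta_i}.
\end{equation}
At $s=t^*$ we have $w''=-X'$, so for $u\in B$
\begin{align}
w(u)&=\int_0^1[\min(u,u_1)-uu_1]X'(u_1)\,du_1\nonumber\\
&\ge\eta^2[X(1-\eta)-X(\eta)]\ge2\eta^2\zeta_f .
\end{align}
The last step holds because a standard deviation is at most half the range. Thus $K(t^*)\ge\ln(2\zeta_f)-2\lambda$. Integrating Eq.~(\ref{eq:diff}) and using $|K-\bar\phi|\le\lambda$ at both ends, we arrive at
\begin{equation}
\ln\frac{4\zeta_i\zeta_f}{C}\le\Lambda_\eta+2(\lambda+4)\Theta+4\lambda .
\label{eq:speed}
\end{equation}
To erase memory, a protocol must either make the distribution narrow or keep changing its shape.

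Either choice is costly. Suppose that $\Theta\ge\pi$. We apply Eq.~(\ref{eq:plane}) to the radius $\zeta$, with $\dot\vartheta=\pi\|\dot n\|/\Theta\le\|\dot n\|$. The last two terms of Eq.~(\ref{eq:split}) then integrate to at least $(\zeta_i+\zeta_f)^2/t^*$. Suppose instead that $\Theta<\pi$. Since $2\pi+4<11$ and $8\pi-\ln4<24$, Eq.~(\ref{eq:speed}) gives
\begin{equation}
\Lambda_\eta\ge\Lambda_0\equiv\ln\frac{\zeta_i\zeta_f}{C}-11\lambda-24 ,
\end{equation}
and we apply Eq.~(\ref{eq:lift}) to $\zeta$ with $\theta=\pi$. In both cases, provided $\Lambda_0>0$,
\begin{equation}
\Sigma\ge\frac{(\zeta_i+\zeta_f)^2+\langle x_f\rangle^2}{Dt^*}-\frac{\pi^2}{\Lambda_0}.
\label{eq:general}
\end{equation}
This derivation has not used the form of the final distribution.

For our Gaussian endpoints, $\zeta_i^2=(1-\delta)\sigma_t^2$ and $\zeta_f^2=(1-\delta)\sigma_0^2$, where
\begin{equation}
\delta=\int_{u\notin B}y^2\,du=O\!\left(\eta\ln\frac1\eta\right).
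\end{equation}
Every reset with $\rho\le\epsilon$ thus obeys
\begin{equation}
\Sigma\ge(1-\delta)\Sigma_+-\frac{\pi^2}{L+\ln(1-\delta)-11\lambda-24}
\label{eq:explicit}
\end{equation}
whenever the denominator is positive. For $\eta=L^{-2}$, the right-hand side is $\Sigma_+-\pi^2/L-O(L^{-2}\ln L)$. This matches the harmonic upper bound in Eq.~(\ref{eq:harmasym}). For any fixed $R$ and $t^*$, the least entropy production per cycle is therefore
\begin{equation}
\frac{\Delta S_{\rm cycle}^{\min}}{k_B}=\frac12\ln R+\frac{\tau}{t^*}\big(\sqrt R+1\big)^2-\frac{\pi^2}{L}+O\!\left(\frac{\ln L}{L^2}\right)
\label{eq:main}
\end{equation}
as $\epsilon=e^{-L}\to0$. This is our main result. Renewal adds $\Sigma_+-\Sigma_-=4\sigma_t\sigma_0/Dt^*$ to the optimal-transport bound. The ratio $\Sigma_+/\Sigma_-$ is about $1.5$ at $R=100$, equals $9$ at $R=4$, and diverges as $R\to1$.

Equation~(\ref{eq:main}) is unchanged if memory is measured by the mutual information $I$ between $x_i$ and $x_f$. Because $x_f$ is Gaussian, $I\ge-\frac12\ln(1-\rho^2)$ for every protocol, with equality for harmonic ones. The constraint $I\le-\frac12\ln(1-\epsilon^2)$ thus leaves both Eq.~(\ref{eq:harmasym}) and Eq.~(\ref{eq:explicit}) in force.

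\subsection{Entropy production rate}

Let the diffusion intervals have the density $re^{-rt}$, and denote averages over them by $\langle\cdot\rangle_t$. The duration $t^*$ may be any function of $t$. We fix the fraction of time spent resetting, $\chi=\langle t^*\rangle_t/\langle t+t^*\rangle_t$. The mean cycle then lasts $1/[r(1-\chi)]$, and the entropy production rate (EPR) is
\begin{equation}
\dot S=r(1-\chi)\langle\Delta S_{\rm cycle}\rangle_t .
\end{equation}
In Eq.~(\ref{eq:explicit}), $t$ and $t^*$ appear only through $\Sigma_+$. We can therefore average this bound for any schedule $t^*(t)$, and then let $\epsilon\to0$ followed by $\eta\to0$. Since $\Sigma_{\rm harm}\le\Sigma_+$, the resulting bound is attained in the limit, and the problem reduces to minimizing $\langle\Sigma_+\rangle_t$. By the Cauchy-Schwarz inequality,
\begin{equation}
\langle\Sigma_+\rangle_t\ge\frac{\tau\,\langle\sqrt R+1\rangle_t^2}{\langle t^*\rangle_t},
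\end{equation}
with equality for $t^*\propto\sqrt R+1$. With $z=r\tau/2$, integration by parts gives $\langle\ln R\rangle_t=e^zE_1(z)$, where $E_1$ is the exponential integral, and
\begin{equation}
\langle\sqrt R\rangle_t=1+U,\qquad U=\sqrt{\frac{\pi}{4z}}\,e^z\,{\rm erfc}\sqrt z .
\end{equation}
The minimal EPR over all potentials and schedules, in the limit $\epsilon\to0$, is thus
\begin{equation}
\frac{\dot S_{\min}}{k_B}=\frac{(1-\chi)r}{2}\,e^zE_1(z)+\frac{(1-\chi)^2}{\chi}\,r^2\tau\,(2+U)^2 .
\label{eq:epr}
\end{equation}
If only the distribution has to be restored, the same calculation with $\Sigma_-$ gives a rate $\dot S_{\rm OT}$, in which $2+U$ is replaced by $U$.

For $r\tau\ll1$ the particle spreads far beyond $\sigma_0$, and forgetting is a small part of the cost. Both rates then vanish as $\frac12k_B(1-\chi)\,r\ln(1/r\tau)$. For $r\tau\gg1$ we have $e^zE_1(z)\simeq1/z$ and $U\simeq1/(2z)$, so
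\begin{equation}
\dot S_{\min}\simeq4k_B\frac{(1-\chi)^2}{\chi}\,r^2\tau,\qquad
\dot S_{\rm OT}\simeq\frac{k_B}{\tau}\,\frac{1-\chi}{\chi}.
\end{equation}
The expressions of ref.~\cite{Farago2026} decay as $1/r$ in this regime. Bounds built from the endpoint distributions stay finite because the distribution hardly changes between frequent resets. A true renewal must nevertheless mix the whole distribution in every cycle, and in an ever shorter time.

\section{Summary}

We have determined the least entropy production of a reset that both restores a Gaussian distribution and erases the memory of the previous position. For prescribed potentials of arbitrary shape, the difference of the two widths in the optimal-transport bound is replaced by their sum. A harmonic trap whose stiffness overshoots attains this value and its leading correction [Eq.~(\ref{eq:main})]. We have also found the exact harmonic optimum at every correlation [Eq.~(\ref{eq:harmmin})], the optimum over all potentials for fast resets [Eq.~(\ref{eq:fast})], and the minimal EPR of Poissonian resetting [Eq.~(\ref{eq:epr})].

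When neither $\epsilon$ nor $t^*$ is small, we have bounded the anharmonic optimum but not determined it. The constants in Eq.~(\ref{eq:explicit}) are not optimized and make that bound useful only for very small $\epsilon$. At moderate correlations, the relevant results are Eqs.~(\ref{eq:harmmin}) and (\ref{eq:partial}). Our bounds for general potentials rely on the ordering of positions on a line. Higher dimensions, inertia, and feedback require separate treatment.

\appendix

\section{Partial Erasure by Collapse of the Core}
\label{app:core}

We prove the upper bound in Eq.~(\ref{eq:partial}). Take $0<\epsilon_1<\epsilon$, and define $c$ by $\int_{|y|>c}y^2du=\epsilon_1$. We call the quantiles with $|y|\le c$ the core. Let $X_*$ vanish on the core and equal $\beta y$ outside it, with $\beta=2\sigma_t\sigma_0/(\sigma_t+\sigma_0)$. For $\sigma=\sigma_t$ or $\sigma=\sigma_0$,
\begin{equation}
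\|\sigma y-X_*\|^2=\sigma^2\left[1-\epsilon_1+\epsilon_1\frac{(\sigma_t-\sigma_0)^2}{(\sigma_t+\sigma_0)^2}\right].
\end{equation}
The broken line from $\sigma_ty$ through $X_*$ to $\sigma_0y$ therefore has length $\sigma_0h_{\epsilon_1}$.

For small $\kappa>0$, let $X_\kappa$ be a smooth odd function of $y$ with positive derivative, equal to $\kappa\sigma_0y$ on the core and to $\beta y$ for $|y|\ge c+\kappa$. We move $X$ at constant speed along the broken line through $X_\kappa$, pausing at $X_\kappa$ for a time $\kappa t^*$. This path fixes $P$ and $v$, and is generated by the force $-\partial_xV=\gamma(v+D\partial_x\ln P)$. The potential is smooth and even in $x$, and quadratic at large $|x|$, so it is admissible. By Eq.~(\ref{eq:action}), $\Sigma\to\tau h_{\epsilon_1}^2/t^*$ as $\kappa\to0$.

By Eq.~(\ref{eq:energy}), there is an instant $s_1$ during the pause at which $\langle(\partial_xg)^2\rangle\le\sigma_0^2/(2D\kappa t^*)$. On the core $\partial_yf=\kappa\sigma_0\partial_xg$, so $\int_{\rm core}(\partial_yf)^2du=O(\kappa)$. Since $f$ is odd in $y$ and $du/dy$ is bounded below on the core, $f(u,s_1)=O(\sqrt\kappa)$ uniformly there. Hence $w(u,s_1)$ differs on the core from its value at the edges by $O(\sqrt\kappa)$. Because $w$ increases with $s$,
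\begin{equation}
w(u,0)\le w(u,s_1)\le\sigma_0\!\int_u^1\! y\,\bm 1_{|y|>c}\,du_1+O(\sqrt\kappa),
\end{equation}
where the error term is present only on the core. Equation~(\ref{eq:C}) now gives $\rho\le\epsilon_1+O(\sqrt\kappa)$, which is below $\epsilon$ for small $\kappa$. Letting $\kappa\to0$ and then $\epsilon_1\to\epsilon$ completes the proof.

\section{Harmonic Traps with Non-negative Stiffness}
\label{app:confining}

By Eq.~(\ref{eq:k}), $k\ge0$ is equivalent to $\dot\sigma\le D/\sigma$. The optimal control problem with bounded stiffness, but with no constraint on memory, was solved in ref.~\cite{Plata2019}. For the protocol~(\ref{eq:opt}), $\sigma^2$ is convex in $s$ and its final slope is at most $2\sigma_0(\sigma_0+\sigma_t)/t^*$. The restriction is therefore inactive for $t^*\ge\tau(1+\sqrt R)$. On the other hand, $k\ge0$ limits the conditional variance of $x_f$ to $\sigma_0^2(1-\rho^2)\le2Dt^*$. Complete erasure is then impossible for $t^*<\tau/2$, however stiff the trap.

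For $\tau/2<t^*<\tau(1+\sqrt R)$, define
\begin{equation}
q=\sqrt{R-1+2t^*/\tau}-\sqrt R\in(0,1)
\end{equation}
and $\nu=D/(q\sigma_0)$. Consider the path on which $\sigma$ falls to zero at speed $\nu$, rises at the same speed to $q\sigma_0$, and then grows by free diffusion to $\sigma_0$. It lasts exactly $t^*$ and costs
\begin{equation}
\Sigma=1+\frac{\sqrt R}{q}+\ln\frac1q .
\label{eq:confining}
\end{equation}
Cutting this path off at a small positive width gives admissible protocols whose correlation tends to zero and whose cost tends to Eq.~(\ref{eq:confining}).

No confining harmonic protocol does better as $\epsilon\to0$. By Eq.~(\ref{eq:harm}), its smallest width is at most $\sqrt{Dt^*/L}$, which tends to zero. We always have $\dot\sigma^2+\nu^2\ge\pm2\nu\dot\sigma$. For $\sigma\ge q\sigma_0$ we also have $\dot\sigma\le D/\sigma\le\nu^2\sigma/D$, and hence
\begin{equation}
\dot\sigma^2+\nu^2\ge\left(\frac D\sigma+\frac{\nu^2\sigma}{D}\right)\dot\sigma .
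\label{eq:calib}
\end{equation}
Before the smallest width is reached, we use the bound $-2\nu\dot\sigma$. Afterwards we use $2\nu\dot\sigma$ where $\sigma<q\sigma_0$, and Eq.~(\ref{eq:calib}) elsewhere. The time integral of these bounds depends only on the initial, smallest, and final widths, and the path described above saturates each of them. Equation~(\ref{eq:confining}) is thus the limiting minimum.

\section{Randomized Protocols}
\label{app:random}

Suppose that the controller draws, at no cost, a label $\omega$ independent of the particle's history, and applies a potential $V_\omega$. Only the mixture of the final distributions has to equal $\mathcal N(0,\sigma_0^2)$. We show that the least cost as $\epsilon\to0$, defined through Eq.~(\ref{eq:cycle}), is still $\Sigma_+$ for $t^*\ge2\tau\sqrt R$. For shorter resets it is
\begin{equation}
\Sigma_{\rm rand}=\frac{\tau}{t^*}(R+1)+1+\ln\frac{2\tau\sqrt R}{t^*}.
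\label{eq:rand}
\end{equation}
Randomization therefore saves at most a factor of two.

Let $m_\omega$, $\sigma_\omega$, and $\zeta_\omega$ be the final mean, width, and truncated width for a given $\omega$. Let $C_\omega>0$ and $\Sigma_\omega$ be the corresponding covariance and entropy production, and let $\mathbb E$ denote the average over $\omega$. Then $\mathbb E(m_\omega^2+\sigma_\omega^2)=\sigma_0^2$ and $\mathbb EC_\omega\le\epsilon\sigma_t\sigma_0$. A Gaussian has the largest entropy at given variance, so the heat released for a given $\omega$ is at least $k_BT[\Sigma_\omega+\ln(\sigma_t/\sigma_\omega)]$. Hence
\begin{equation}
\Sigma\ge\mathbb E\left[\Sigma_\omega+\ln(\sigma_0/\sigma_\omega)\right].
\label{eq:randheat}
\end{equation}

Fix $\eta$. For labels with $C_\omega\le\sqrt\epsilon\,\sigma_t\zeta_\omega$, Eq.~(\ref{eq:general}) applies, and $\Lambda_0\to\infty$ uniformly as $\epsilon\to0$. The remaining labels contribute at most $\sqrt\epsilon\,\sigma_0$ to $\mathbb E\zeta_\omega$. For them, Eq.~(\ref{eq:split}) gives $Dt^*\Sigma_\omega\ge(\zeta_i+\zeta_\omega)^2+m_\omega^2-4\zeta_i\zeta_\omega$. Thus
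\begin{equation}
Dt^*\,\mathbb E\Sigma_\omega\ge\mathbb E\left[(\zeta_i+\zeta_\omega)^2+m_\omega^2\right]-o(1).
\end{equation}

We next remove the truncation. Let $X_\omega$ be the final quantile function and $\bar X_\omega$ its average over $B$. Then
\begin{equation}
0\le\sigma_\omega^2-\zeta_\omega^2\le2\int_{u\notin B}X_\omega^2\,du+4\eta\bar X_\omega^2 .
\end{equation}
The average of the integral is the contribution to $\langle x_f^2\rangle$ from an event of probability $2\eta$, so it is at most $\delta\sigma_0^2$. Also, $\mathbb E\bar X_\omega^2\le\sigma_0^2/(1-2\eta)$. As $\eta\to0$ we may therefore replace $\zeta_i$ and $\zeta_\omega$ by $\sigma_t$ and $\sigma_\omega$, uniformly over protocols. Applying Jensen's inequality to Eq.~(\ref{eq:randheat}), with $\bar\sigma=\mathbb E\sigma_\omega\le\sigma_0$, we obtain
\begin{equation}
\Sigma\ge\frac{\sigma_t^2+\sigma_0^2+2\sigma_t\bar\sigma}{Dt^*}+\ln\frac{\sigma_0}{\bar\sigma}-o(1).
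\end{equation}
The minimum lies at $\bar\sigma=\min[\sigma_0,Dt^*/(2\sigma_t)]$ and has the values stated above. It is attained in the limit by the harmonic protocol of Sec.~\ref{sec:harm} with final width $\bar\sigma$, while the mean is moved at constant speed to a point drawn from $\mathcal N(0,\sigma_0^2-\bar\sigma^2)$.

\end{document}
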